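\documentclass[10pt]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}

\newcommand{\Prob}{\mathsf{P}}
\newcommand{\Expect}{\mathsf{E}}
\newcommand{\taug}{\tau_{\scriptscriptstyle\mathrm{G}}}

\begin{document}
\sloppy

\title{A Short Proof of the False Alarm Bound for Quickest Detection
with a Misspecified GLR Test}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short proof of the lower bound of Banerjee, Firouzi
and Hero on the mean time to false alarm of Lorden's generalized
likelihood ratio (GLR) test when the pre-change distribution is
misspecified. In a one-parameter exponential family the continuum of
post-change parameters can be replaced by a bank of $K$ parameters, where
$K$ is explicit. The bound then follows by stopping a Shiryaev--Roberts
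statistic, without any analysis of one-sided tests or boundary crossing
probabilities. The proof uses one assumption fewer than the original, and
its constant $1/K$ is shown to be best possible. The companion results on
detection delay and on minimax asymptotic optimality are also proved in
full. For the latter, the information lower bound is obtained in a
non-asymptotic form from Jensen's inequality.
\end{abstract}

\section{Introduction}\label{sec:intro}

A change detector is designed for a model of the pre-change data, and in
practice that model is only approximate. This is especially so in high
dimension, where the law of a test statistic is often known only in a
limit. One therefore needs false alarm guarantees that tolerate an error
in the model.

Banerjee, Firouzi and Hero \cite{bfh} meet this need in the quickest
change detection (QCD) problem for the maximal coherence of random
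matrices. They reduce each matrix to a scalar, model the scalar by a
one-parameter exponential family, and apply the GLR test of Lorden
\cite{lorden71}. The main theorem proved in their paper,
\cite[Theorem 4.2]{bfh}, bounds from below the mean time to false alarm of
this test under a misspecified pre-change density. In this paper we give a
simpler proof of that theorem.

There are two difficulties:
\begin{enumerate}
\item The test maximizes over windows of all positions and lengths.
\item It also maximizes over a continuum of parameters, so that its
statistic is not a likelihood ratio.
\end{enumerate}
The proof in \cite{bfh}, the only one we know of, adapts that of
\cite{lorden71}; see also \cite{lorden73}. It invokes Lorden's theorem
reducing change detection to a one-sided test, and a crossing inequality
for misspecified one-sided tests from \cite{woodroofe}. It then bounds the
probability of stopping at each early time. Late times are treated
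separately, by differentiating the stopping boundary and locating its
extrema with the help of a monotonicity assumption. We use instead one
deterministic lemma, which needs only convexity, and one supermartingale.

The ingredients have a history. The half-line form of a GLR alarm, and the
fact that long windows need only the boundary parameter, go back to Lorden
\cite{lorden71}. Shin, Ramdas and Rinaldo \cite{srr-glr} cover GLR
crossings by likelihood ratio crossings over geometrically growing epochs,
at a cost in the threshold. The statistic that we stop is that of Shiryaev
\cite{shiryaev} and Roberts \cite{roberts}. Its use for bounding run
lengths is classical \cite{tnb}, and finite mixtures of such statistics are
among the e-detectors of \cite{srr-edet}. Correcting for misspecification
by a power of the likelihood ratio is also classical \cite{woodroofe}.
What we add is that a mixture with exactly the right number of terms
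dominates the GLR test at no cost in the threshold.

The optimality statement \cite[Theorem 4.1]{bfh} is quoted there from
Lorden \cite{lorden71} and Lai \cite{lai}. Lai's lower bound is proved by
selecting a favorable block of time and applying a maximal law of large
numbers, as is its recent extension in \cite{ram}. We sum over all change
points instead, a device familiar from \cite{moustakides} and
\cite{pollak-tart}. The remaining theorem, \cite[Theorem 3.1]{bfh}, is a
limit law for the coherence quoted from \cite{hero-raj}, whose Poisson
limit has since been corrected to a compound Poisson limit \cite{wei}. We
neither use nor reprove it.

In summary, the contributions of this paper are as follows:
\begin{enumerate}
\item We give a short self-contained proof of \cite[Theorem 4.2]{bfh},
with a smaller denominator and without its monotonicity assumption
(Lemma~\ref{lem:bank} and Theorem~\ref{thm:far}).
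\item We give short proofs of \cite[Theorems 4.3 and 4.1]{bfh}
(Theorems~\ref{thm:delay} and~\ref{thm:opt}).
\item We show that the new denominator cannot be reduced
(Proposition~\ref{prop:sharp}).
\end{enumerate}
The first item does not depend on the other two.

\section{Problem Description}\label{sec:prob}

Let $\Theta$ be an interval and let
\[
f_\theta(y)=e^{\theta T(y)-b(\theta)}h(y),\qquad \theta\in\Theta,
\]
be distinct probability densities with respect to a $\sigma$-finite
measure $\mu$, with $b$ differentiable on $\Theta$. The nominal pre-change
parameter is $\theta_0\in\Theta$. By shifting the parameter and absorbing
$e^{\theta_0T-b(\theta_0)}$ into $h$, we may take $\theta_0=0$ and
$b(0)=0$. Then
\[
\log\frac{f_\theta(y)}{f_0(y)}=\ell_\theta(T(y)),\qquad
\ell_\theta(x):=\theta x-b(\theta).
\]
We use two standard facts: $b$ is convex, and $b'(\theta)$ is the mean of
$T$ under $f_\theta$. By the second, the Kullback--Leibler divergence
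between $f_\theta$ and $f_0$ is
\begin{equation}\label{eq:I}
I(\theta)=\ell_\theta(b'(\theta)),
\end{equation}
which is positive for $\theta\ne0$.

The observations are $Y_1,Y_2,\dots$, with natural filtration
$\{\mathcal F_t\}$. Put $X_i=T(Y_i)$ and
\[
L_{k,t}(\theta)=\sum_{i=k}^t\ell_\theta(X_i).
\]
If the window $[k,t]$ has length $m$ and the $X_i$ in it have average $x$,
then $L_{k,t}(\theta)=m\ell_\theta(x)$.

Fix $A>0$ and $\epsilon>0$ such that
$\Theta_\epsilon=\{\theta\in\Theta:|\theta|\ge\epsilon\}$ is nonempty.
Lorden's test is
\[
\taug=\inf\Big\{t\ge1:\max_{1\le k\le t}\,
\sup_{\theta\in\Theta_\epsilon}L_{k,t}(\theta)>A\Big\}.
\]
We write $\Expect_g$ for expectation when the $Y_i$ are i.i.d.\ with
density $g$, which need not lie in the family. Define
\[
M_\pm=\Big\lceil\frac{A}{I(\pm\epsilon)}\Big\rceil,\qquad K=M_++M_-,
\]
and $I_{\min}=\min\{I(\epsilon),I(-\epsilon)\}$. If one of $\pm\epsilon$
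is not in $\Theta$, that half of $\Theta_\epsilon$ is empty, and the
corresponding term is omitted from both $K$ and $I_{\min}$. In all cases
\begin{equation}\label{eq:K}
K\le 2\,(A/I_{\min}+1).
\end{equation}

\section{QCD with the GLR Test}\label{sec:qcd}

\subsection{Mean Time to False Alarm}

The following are Assumptions 1 and 2 of \cite{bfh}. In the second,
$\mathcal G$ is a family of densities, each of which satisfies the first.

\begin{assumption}\label{as:1}
There is a constant $\kappa_g>0$ such that, for each
$\theta\in\Theta_\epsilon$, some $\kappa_{\theta,g}\ge\kappa_g$ satisfies
\[
\Expect_g\big[e^{\kappa_{\theta,g}\ell_\theta(X_1)}\big]=1.
\]
\end{assumption}

\begin{assumption}\label{as:2}
There is a constant $\kappa^*>0$ with $\kappa_g\ge\kappa^*$ for all
$g\in\mathcal G$.
\end{assumption}

\begin{theorem}\label{thm:far}
\begin{enumerate}
\item Under Assumption~\ref{as:1},
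\[
\Expect_g[\taug]\ \ge\ \frac{e^{\kappa_gA}}{K}\ \ge\
\frac{e^{\kappa_gA}}{2\,(A/I_{\min}+1)}.
\]
\item If Assumption~\ref{as:2} also holds, the same bounds hold for every
$g\in\mathcal G$ with $\kappa^*$ in place of $\kappa_g$.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
See the appendix.
\end{IEEEproof}

The rightmost bound is that of \cite[Theorem 4.2]{bfh}. Assumption 3 of
\cite{bfh}, that $I(\theta)$ increases with $|\theta|$, is not needed.
The proof rests on the following deterministic fact.

\begin{lemma}\label{lem:bank}
There are sets $B_1,B_2,\ldots\subset\Theta_\epsilon$, each with at most
$K$ elements, with the following property. If $m\ge1$ is an integer,
$x\in\mathbb R$, and $m\ell_\theta(x)>A$ for some
$\theta\in\Theta_\epsilon$, then
\[
\max_{\eta\in B_j}m\ell_\eta(x)>A\quad\text{for all large }j.
\]
\end{lemma}
\begin{IEEEproof}
See the appendix.
\end{IEEEproof}

The index $j$ serves only to handle infima that are not attained. When
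they are attained, for instance when $\Theta$ is compact, a single set $B$
suffices. In that case $\taug$ is exactly the first alarm of a bank of at
most $K$ CuSum tests \cite{page}. Each test in the bank contributes drift
at most one to a Shiryaev--Roberts sum, and the sum exceeds
$e^{\kappa_gA}$ at the alarm. This gives the theorem.

\subsection{Average Detection Delay}

The next assumption and theorem are Assumption 4 and Theorem 4.3 of
\cite{bfh}. The proof is the usual argument by truncation and Wald's
identity, included for completeness.

\begin{assumption}\label{as:3}
For some $\theta_g\in\Theta_\epsilon$,
$d:=\Expect_g[\ell_{\theta_g}(X_1)]>0$.
\end{assumption}

\begin{theorem}\label{thm:delay}
Under Assumption~\ref{as:3},
\[
\limsup_{A\to\infty}\ \Expect_g[\taug]/A\le 1/d.
\]
\end{theorem}
\begin{IEEEproof}
See the appendix.
\end{IEEEproof}

\subsection{Optimality with a Known Pre-Change Density}

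Fix $\theta\in\Theta_\epsilon$. Under $\Prob_\gamma$ the observations are
independent, with density $f_0$ before time $\gamma$ and density
$f_\theta$ from time $\gamma$ on. Under $\Prob_\infty$ there is no change.
For a stopping time $\tau\ge1$ let
\[
D(\tau)=\sup_{\gamma\ge1}\Expect_\gamma[\tau-\gamma+1\mid\tau\ge\gamma],
\]
where only those $\gamma$ with $\Prob_\infty(\tau\ge\gamma)>0$ are
considered. Thus $D(\tau)-1$ is Pollak's delay \cite{pollak}, as used in
\cite{bfh}.

\begin{lemma}\label{lem:lower}
Every stopping time $\tau\ge1$ with $D=D(\tau)<\infty$ satisfies
\[
\Expect_\infty[\tau]\le D\,e^{1+I(\theta)D}.
\]
\end{lemma}
\begin{IEEEproof}
See the appendix.
\end{IEEEproof}

With Theorems~\ref{thm:far} and~\ref{thm:delay}, this lemma yields the
result of Lorden and Lai stated as \cite[Theorem 4.1]{bfh}.

\begin{theorem}\label{thm:opt}
\begin{enumerate}
\item $D(\taug)=\Expect_1[\taug]$.
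\item Let $C_\epsilon=2/I_{\min}$ and
$A=\log(C_\epsilon\beta\log\beta)$. As $\beta\to\infty$, we have
$\Expect_\infty[\taug]\ge\beta(1+o(1))$ and, for each
$\theta\in\Theta_\epsilon$,
\[
\Expect_1[\taug]\ \sim\ \frac{\log\beta}{I(\theta)}\ \sim\
\inf_{\tau:\,\Expect_\infty[\tau]\ge\beta}D(\tau).
\]
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
See the appendix.
\end{IEEEproof}

\subsection{Discussion on the Assumptions and the Constant}

In the proof of Theorem~\ref{thm:far}, independence and
Assumption~\ref{as:1} are used only through the inequality
\begin{equation}\label{eq:moment}
\Expect\big[e^{\kappa\ell_\theta(X_t)}\mid\mathcal F_{t-1}\big]\le1,
\qquad\theta\in\Theta_\epsilon,\ t\ge1.
\end{equation}
Hence the bound $e^{\kappa A}/K$ holds for any process, dependent or
nonstationary, that satisfies \eqref{eq:moment} with some $\kappa>0$.

In \cite{bfh} the coherence statistic is modeled by a density
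$f_V(\rho;J)$ proportional to $Je^{-Jw(\rho)}$, for an explicit monotone
function $w$, with a small atom at $\rho=0$ neglected. This is our setting
with $\theta=J-1$, $T=-w$ and $b(\theta)=-\log J$. The divergence is
$\log J-1+1/J$. When the true parameter is $J_0$, the expectation in
\eqref{eq:moment} is $J_0J^\kappa/(J_0+\kappa(J-1))$, provided the
denominator is positive.

Finally, the size of the bank is not an artifact of the proof.

\begin{proposition}\label{prop:sharp}
Let $f_\theta$ be the $\mathcal N(\theta,1)$ density, with
$\Theta=\mathbb R$. For all $A,\epsilon>0$,
\[
\inf\ e^{-\kappa_gA}\,\Expect_g[\taug]=1/K,
\]
where the infimum is over the pairs $(g,\kappa_g)$ that satisfy
Assumption~\ref{as:1}.
\end{proposition}
\begin{IEEEproof}
See the appendix.
\end{IEEEproof}

The densities that approach the infimum have $\kappa_g\to\infty$. No
claim of sharpness is made for a fixed $g$, such as $g=f_0$.

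\section{Conclusions and Future Work}

We have derived the false alarm bound of \cite{bfh} from a finite bank of
parameters and a single supermartingale, with the best constant available
under Assumption~\ref{as:1}. The delay bound and the asymptotic optimality
of the test follow from short applications of Wald's identity. It would be
of interest to determine the best constant for a prescribed value of
$\kappa_g$.

\section*{Appendix}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:bank}]
By the symmetry $(\theta,x)\mapsto(-\theta,-x)$, it suffices to handle
$\theta\ge\epsilon$ with $M_+$ parameters. For such $\theta$, the
inequality $m\ell_\theta(x)>A$ is equivalent to
\[
x>c_m(\theta):=\frac{A/m+b(\theta)}{\theta}.
\]
For each $1\le m<M_+$, choose a minimizing sequence
$(\theta_{m,j})_{j\ge1}$ for $c_m$ on $\Theta\cap[\epsilon,\infty)$. Put
these $M_+-1$ points $\theta_{m,j}$, together with $\epsilon$, into $B_j$.

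Suppose $m\ell_\theta(x)>A$. If $m<M_+$, then $x>\inf c_m$, so
$x>c_m(\theta_{m,j})$ for all large $j$, as required. If $m\ge M_+$, then
$\eta=\epsilon$ works. Indeed, if $x>b'(\epsilon)$, then \eqref{eq:I}
gives $m\ell_\epsilon(x)>mI(\epsilon)\ge A$. If $x\le b'(\epsilon)$, then
convexity gives $b(\theta)-b(\epsilon)\ge(\theta-\epsilon)x$, so
$m\ell_\epsilon(x)\ge m\ell_\theta(x)>A$.
\end{IEEEproof}

\medskip
\begin{IEEEproof}[Proof of Theorem~\ref{thm:far}]
Let $\kappa=\kappa_g$. Since $0<\kappa/\kappa_{\theta,g}\le1$, Jensen's
inequality and Assumption~\ref{as:1} give \eqref{eq:moment}. Define
\[
R^j_t=\sum_{\eta\in B_j}\sum_{k=1}^te^{\kappa L_{k,t}(\eta)},
\qquad R_0^j=0.
\]
Each step adds at most $K$ new terms equal to $1$, and then multiplies
every term by a factor $e^{\kappa\ell_\eta(X_t)}$. By \eqref{eq:moment},
$R_t^j-Kt$ is therefore a supermartingale. Stopping it at the bounded time
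$\taug\wedge j$ gives
\[
\Expect_g\big[R^j_{\taug\wedge j}\big]\le K\,\Expect_g[\taug].
\]
We may assume that $\taug<\infty$ almost surely, since otherwise
$\Expect_g[\taug]=\infty$. Apply Lemma~\ref{lem:bank} to a window that
raises the alarm. It shows that, almost surely, $R^j_{\taug\wedge j}$ has a
term larger than $e^{\kappa A}$ for all large $j$. Fatou's lemma now gives
$e^{\kappa A}\le K\,\Expect_g[\taug]$. With \eqref{eq:K} this proves the
first part, and the second follows from $\kappa_g\ge\kappa^*$.
\end{IEEEproof}

\medskip
\begin{IEEEproof}[Proof of Theorem~\ref{thm:delay}]
Let $\xi_i=\min\{\ell_{\theta_g}(X_i),\sqrt A\}$. Its mean $d_A$ increases
to $d$ as $A\to\infty$. Since $L_{1,t}(\theta_g)\le A$ for $t<\taug$, we
have $\sum_{i\le\taug\wedge j}\xi_i\le A+\sqrt A$. Wald's identity gives
\[
d_A\,\Expect_g[\taug\wedge j]\le A+\sqrt A.
\]
Let $j\to\infty$ and then $A\to\infty$.
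\end{IEEEproof}

\medskip
\begin{IEEEproof}[Proof of Lemma~\ref{lem:lower}]
Put $N_\gamma=\tau-\gamma+1$. Under
$\Prob_\gamma(\,\cdot\mid\tau\ge\gamma)$ the mean of $N_\gamma$ is at most
$D$, so by Wald's identity the mean of $L_{\gamma,\tau}(\theta)$ is at
most $I(\theta)D$. A change of measure on each event $\{\tau=t\}$,
followed by Jensen's inequality, gives
\begin{align*}
&\Expect_\infty\big[e^{-N_\gamma/D};\ \gamma\le\tau<\infty\big]\\
&\qquad=\Expect_\gamma\big[e^{-N_\gamma/D-L_{\gamma,\tau}(\theta)};\
\gamma\le\tau<\infty\big]\\
&\qquad\ge e^{-1-I(\theta)D}\,\Prob_\infty(\tau\ge\gamma).
\end{align*}
Here we used that $\Prob_\gamma$ and $\Prob_\infty$ agree on
$\mathcal F_{\gamma-1}$, and that $\tau<\infty$ holds
$\Prob_\gamma$-almost surely. Sum over $\gamma\ge1$. The left sides add up
to at most $\sum_{n\ge1}e^{-n/D}\le D$, and the right sides add up to
$e^{-1-I(\theta)D}\,\Expect_\infty[\tau]$.
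\end{IEEEproof}

\medskip
\begin{IEEEproof}[Proof of Theorem~\ref{thm:opt}]
On $\{\taug\ge\gamma\}$, the delay $\taug-\gamma+1$ is at most the run
length of the same test applied to $Y_\gamma,Y_{\gamma+1},\dots$. Under
$\Prob_\gamma$ this run length is independent of $\{\taug\ge\gamma\}$ and
has mean $\Expect_1[\taug]$. This proves the first part.

For the second, note that $A\sim\log\beta$. Theorem~\ref{thm:far} with
$g=f_0$ and $\kappa_g=1$ gives
$\Expect_\infty[\taug]\ge\beta(1+o(1))$. Theorem~\ref{thm:delay} with
$g=f_\theta$ gives $D(\taug)\le(1+o(1))\log\beta/I(\theta)$. The test with
threshold $A+1$ obeys the same delay bound, and for large $\beta$ it meets
the constraint $\Expect_\infty[\tau]\ge\beta$. So the infimum obeys this
bound too.

Conversely, if $\Expect_\infty[\tau]\ge\beta/2$, then
Lemma~\ref{lem:lower} gives
\[
I(\theta)D(\tau)+\log D(\tau)\ge\log\beta-2.
\]
Hence $D(\tau)\ge(1+o(1))\log\beta/I(\theta)$, uniformly over such $\tau$.
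For large $\beta$ this applies both to $\taug$ and to every $\tau$ in the
infimum.
\end{IEEEproof}

\medskip
\begin{IEEEproof}[Proof of Proposition~\ref{prop:sharp}]
By Theorem~\ref{thm:far}, only the upper bound needs proof. Here
$\ell_\theta(x)=\theta x-\theta^2/2$ and $K=2M$, with
$M=\lceil2A/\epsilon^2\rceil$. For $x\ne0$, the maximum $G(x)$ of
$\ell_\theta(x)$ over $\Theta_\epsilon$ is attained at
$\hat\theta(x)=\operatorname{sign}(x)\max\{|x|,\epsilon\}$. The function
$G$ is even and strictly increasing in $|x|$. When $G(x)>0$, direct
calculation gives, for all $\theta\in\Theta_\epsilon$,
\begin{equation}\label{eq:gap}
G(x)-\ell_\theta(x)\ge
\tfrac12\min\{(\theta-\hat\theta(x))^2,\ \epsilon^2\}.
\end{equation}

For $1\le m\le M$, define $x_m>0$ by $G(x_m)=A/m$. Then
$x_1>\dots>x_{M-1}>\epsilon\ge x_M$, so the $K$ values
$\hat\theta(\pm x_m)$ are distinct. For large $\kappa$, consider the $K$
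intervals $\pm(x_m,x_m+\kappa^{-2})$. On the two intervals of index $m$,
\[
A/m<G\le A/m+O(\kappa^{-2}).
\]
By \eqref{eq:gap} there is $c>0$, independent of $\theta$ and of large
$\kappa$, such that $\ell_\theta\le G-c$ on all the intervals except at
most one.

Fix $\delta\in(0,1)$. Let $g$ be the mixture that gives weight
$(1-\delta)e^{-\kappa A/m}$ to the uniform law on each interval of index
$m$, and the remaining weight $q$ to $\mathcal N(0,1/(2\kappa))$. Note
that $q\to1$ as $\kappa\to\infty$. For large $\kappa$, uniformly in
$\theta\in\Theta_\epsilon$,
\begin{align*}
\Expect_g\big[e^{\kappa\ell_\theta(X_1)}\big]
&\le(1-\delta)e^{O(1/\kappa)}(1+Ke^{-c\kappa})\\
&\quad+e^{-\kappa\epsilon^2/4}\ <\ 1.
\end{align*}
The function $s\mapsto\Expect_g[e^{s\ell_\theta(X_1)}]$ is finite and
continuous, and it tends to infinity with $s$. It therefore equals $1$ at
some $s>\kappa$, so Assumption~\ref{as:1} holds with $\kappa_g=\kappa$.

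A run of $m$ consecutive draws from one interval of index $m$ forces an
alarm, because its average $x$ lies in that interval and so $mG(x)>A$.
Divide time into blocks of length $r\ge M$. Consider the event that a
block consists of one such run, with all its other draws taken from the
Gaussian component. Different intervals and positions give disjoint
events, so its probability is at least
\[
\pi=K(r-M+1)(1-\delta)^Me^{-\kappa A}q^r.
\]
The blocks are independent, so $\Expect_g[\taug]\le r/\pi$. Let
$\kappa\to\infty$, then $r\to\infty$ and $\delta\to0$.
\end{IEEEproof}

\begin{thebibliography}{99}

\bibitem{bfh}
T.~Banerjee, H.~Firouzi, and A.~O. Hero, ``Quickest detection for changes
in maximal kNN coherence of random matrices,'' arXiv:1508.04720.

\bibitem{lorden71}
G.~Lorden, ``Procedures for reacting to a change in distribution,''
\emph{Ann. Math. Statist.}, vol.~42, pp.~1897--1908, 1971.

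\bibitem{lorden73}
G.~Lorden, ``Open-ended tests for Koopman--Darmois families,''
\emph{Ann. Statist.}, vol.~1, pp.~633--643, 1973.

\bibitem{woodroofe}
M.~Woodroofe, \emph{Nonlinear Renewal Theory in Sequential Analysis}.
SIAM, 1982.

\bibitem{srr-glr}
J.~Shin, A.~Ramdas, and A.~Rinaldo, ``Nonparametric iterated-logarithm
extensions of the sequential generalized likelihood ratio test,''
arXiv:2010.08082.

\bibitem{shiryaev}
A.~N. Shiryaev, ``On optimum methods in quickest detection problems,''
\emph{Theory Probab. Appl.}, vol.~8, pp.~22--46, 1963.

\bibitem{roberts}
S.~W. Roberts, ``A comparison of some control chart procedures,''
\emph{Technometrics}, vol.~8, pp.~411--430, 1966.

\bibitem{tnb}
A.~G. Tartakovsky, I.~V. Nikiforov, and M.~Basseville, \emph{Sequential
Analysis: Hypothesis Testing and Changepoint Detection}. CRC Press, 2014.

\bibitem{srr-edet}
J.~Shin, A.~Ramdas, and A.~Rinaldo, ``E-detectors: a nonparametric
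framework for sequential change detection,'' arXiv:2203.03532.

\bibitem{lai}
T.~L. Lai, ``Information bounds and quick detection of parameter changes
in stochastic systems,'' \emph{IEEE Trans. Inf. Theory}, vol.~44,
pp.~2917--2929, 1998.

\bibitem{ram}
A.~Ram and A.~Ramdas, ``Asymptotically optimal sequential change detection
for bounded means,'' arXiv:2602.05272.

\bibitem{moustakides}
G.~V. Moustakides, ``Optimal stopping times for detecting changes in
distributions,'' \emph{Ann. Statist.}, vol.~14, pp.~1379--1387, 1986.

\bibitem{pollak-tart}
M.~Pollak and A.~G. Tartakovsky, ``On optimality properties of the
Shiryaev--Roberts procedure,'' arXiv:0710.5935.

\bibitem{hero-raj}
A.~Hero and B.~Rajaratnam, ``Hub discovery in partial correlation
graphs,'' \emph{IEEE Trans. Inf. Theory}, vol.~58, pp.~6064--6078, 2012.

\bibitem{wei}
Y.~Wei, B.~Rajaratnam, and A.~O. Hero, ``A unified framework for
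correlation mining in ultra-high dimension,'' arXiv:2101.04715.

\bibitem{page}
E.~S. Page, ``Continuous inspection schemes,'' \emph{Biometrika}, vol.~41,
pp.~100--115, 1954.

\bibitem{pollak}
M.~Pollak, ``Optimal detection of a change in distribution,''
\emph{Ann. Statist.}, vol.~13, pp.~206--227, 1985.

\end{thebibliography}

\end{document}
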